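# Wilson loops of arbitrary shape in warped backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which warped backgrounds admit classical string worldsheets ending on Wilson loops of general shape. Let $\delta_k$ be the conformal radial distance over which the effective string tension grows from $e^k$ to $e^{k+1}$. If $\sum\delta_k^2$ converges, every closed contour of finite length bounds a minimising worldsheet. If it diverges, none does, and a worldsheet can end only on straight lines. A minimum quark-antiquark separation, as studied by Bennett, always forces divergence, but divergence also occurs without one. We also correct the known condition for a non-zero limiting separation. In the flavoured resolved deformed conifold it follows that no closed, curved or cusped loop has a classical worldsheet, however the IR singularity is resolved.

## 1 Introduction

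The Wilson loop [1] associates to a curve $C$ the gauge-invariant operator
$$W(C)=\frac1{N_c}\mathrm{Tr}\,Pe^{i\oint_CA}.$$
In a theory with a string dual, its expectation value at strong coupling is $e^{-S}$, where $S$ is the action of a classical worldsheet ending on $C$ at the boundary [2,3]. This prescription presupposes that such a worldsheet exists.

For a long rectangle the problem reduces to an integral [4,5]. In terms of a conformal radial coordinate $R$ and an effective tension $T(R)$, Bennett [6] found that the separation of the quarks approaches $L_\infty=\pi\lim T/T'$ as the string recedes into the UV. This limit is non-zero in the flavoured resolved deformed conifold of [7]. Minimum lengths of this kind are regarded as a sign of non-locality, and have been studied for symmetric loops and entangling surfaces [8–10].

More is known in the geometry literature.

- For convex $\log T$, Martínez and Martínez-Triviño [11, Proposition 4.12] showed that rotationally symmetric solutions spread to infinite radius if $T'/T$ grows at most linearly. They stay bounded if $T'/T$ grows like a higher power.
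- For $T=e^R$ the solutions are the translating solitons of mean curvature flow [12], for which there are non-existence theorems without symmetry [13,14].
- Existence for general contours was proved by Anderson in hyperbolic space [15]. It has been extended under hypotheses on curvature or convexity at infinity [16,17], and to hypersurfaces for one further weight [18].

Here we obtain a condition which is both necessary and sufficient. It requires only that $T$ be smooth and increasing, and holds for any topology and any number of dimensions. Let $\delta_k$ be the range of $R$ over which $T$ grows from $e^k$ to $e^{k+1}$, and let
$$\mathcal D=\sum_{k\ge0}\delta_k^2.\tag{1}$$
With the boundary conditions of section 2.4, we prove the following.

**(A)** If $\mathcal D<\infty$, every closed contour of finite length is the end of a worldsheet which minimises the action in the UV region. For a sufficiently small contour the whole worldsheet lies in that region.

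**(B)** If $\mathcal D=\infty$, no worldsheet ends on a closed contour of finite length. An open contour on which a worldsheet ends is straight.

**(C)** $\mathcal D$ is finite exactly when the quark-antiquark separation, averaged over successive e-folds of the force, is square summable. In particular, a minimum separation implies $\mathcal D=\infty$.

The construction by cutoff and limit follows [15]. For exponential $T$, the flux identity below and its use to compare slices go back to Ilmanen [12]. The main new step is a comparison argument, in section 4.2, which needs no control over the derivatives of $T$.

Section 2 sets out the equations of motion. We treat the rectangular loop in section 3 and general contours in section 4. Section 5 contains some familiar backgrounds, and section 6 the flavoured conifold.

## 2 The action and equations of motion

### 2.1 Action

We use the string frame and Euclidean signature, with
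$$ds^2=g_{xx}\,dx^2+g_{\rho\rho}\,d\rho^2+g_{ij}\,d\theta^id\theta^j,\qquad x\in\mathbb R^n,\quad n\ge2,$$
where $g_{xx}$ and $g_{\rho\rho}$ depend only on $\rho$. This describes all Euclidean contours if $g_{tt}=g_{xx}$, and spatial contours otherwise. As in [6], the string sits at a fixed point of the internal space.

Put $f=g_{xx}$ and $g^2=g_{xx}g_{\rho\rho}$, and define $R$ by $dR/d\rho=g/f$. The action of a surface $\Sigma$ is then
$$S=\int_\Sigma T(R)\,dA,\tag{2}$$
where $dA$ is the area element of the flat metric $dx^2+dR^2$. For a fundamental string $T\propto f$. For a D-brane wrapping a fixed internal cycle, $T$ is the effective tension of [6].

We assume that $T$ is smooth on some interval $[R_*,R_\infty)$, with $T>0$, $T'>0$, and $T\to\infty$ as $R\to R_\infty\le\infty$. We call this the UV region, and assume nothing about $R<R_*$.

### 2.2 Rescaled radial coordinate

Normalise $T(R_*)=1$, set $u=\log T$, and write $R(u)$ for the inverse function. Primes denote $R$ derivatives. Define
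$$\ell(u)=\frac{dR}{du}=\frac T{T'},\qquad\delta(u)=R(u+1)-R(u),\qquad\delta_k=\delta(k).$$
We call the region $R(k)\le R\le R(k+1)$ the $k$th layer.

The sum (1) is comparable to the integral
$$\psi(R_1,R_2)=\int_{R_1}^{R_2}\frac{dR}{T(R)}\int_{R_1}^RT(\tilde R)\,d\tilde R .$$
Indeed, each layer on its own contributes at least $\delta_k^2/2e$, while a pair of layers $j\le k$ contributes at most $e^{j+1-k}\delta_j\delta_k$. Hence
$$\frac{\mathcal D}{2e}\le\psi(R_*,R_\infty)\le\frac{e^2}{e-1}\,\mathcal D.\tag{3}$$
Integrals of this type appear in the explosion test for diffusions [19] and in March's criterion for bounded harmonic functions [20].

If $\mathcal D=\infty$, then $R_\infty=R_*+\sum\delta_k=\infty$, and $\psi(R_1,R_\infty)=\infty$ for every $R_1$. If $\ell$ is eventually monotonic, $\delta_k$ lies between $\ell(k)$ and $\ell(k+1)$ for large $k$, and so
$$\mathcal D<\infty\iff\int^{R_\infty}\frac T{T'}\,dR<\infty.\tag{4}$$

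### 2.3 Equations of motion and flux

By a worldsheet in a region $R>R_1$ we mean a surface of locally finite area such that
$$\int_\Sigma\left(T\,\mathrm{div}_\Sigma X+T'X^R\right)dA=0\tag{5}$$
for every vector field $X$ with compact support in the region. Singular points and multiple sheets are allowed: formally, $\Sigma$ is a stationary integral varifold [21]. Every properly immersed solution of the Nambu-Goto equations is an example.

Write $\nabla$ for the gradient along $\Sigma$ and $D$ for the flat ambient derivative. Let $s=|\nabla R|^2$, so that $s=1$ where the sheet is vertical and $s=0$ where it is horizontal. We will use three elementary facts.

- Projection to $\mathbb R^n$ multiplies area by $\sqrt{1-s}$.
- $|\nabla\chi\cdot\nabla R|\le|D\chi|\sqrt{1-s}$ for any function $\chi(x)$.
- The trace of the Hessian of $|x|^2/2$ over the tangent plane is $2-s$.

For a function $\varphi$ on $\Sigma$, define its density in $R$ by $\int\zeta\langle\varphi\rangle\,dR=\int_\Sigma\zeta(R)\varphi\,dA$ for all $\zeta$. In general $\langle\varphi\rangle\,dR$ is a measure, and the relations below are to be read in that sense. At a regular level, $\langle\varphi\rangle$ is the integral of $\varphi/\sqrt s$ along the slice of $\Sigma$ at that level. Set
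$$M_\chi=\langle\chi s\rangle,\qquad J_\chi=\langle\nabla\chi\cdot\nabla R\rangle.$$
Taking $X=T^{-1}\chi(x)\zeta(R)\,\partial_R$ and then $X=\zeta(R)D\chi$ in (5) gives
$$M_\chi'=J_\chi+u'\langle\chi(1-s)\rangle,\qquad(TJ_\chi)'=T\,\langle\mathrm{tr}_\Sigma D^2\chi\rangle.\tag{6}$$
Thus $J_\chi$ and $M_\chi$ are functions of locally bounded variation. Here $\chi$ is smooth with compact support, or is any smooth function if $\Sigma$ has bounded projection to $\mathbb R^n$.

When the projection is bounded we define
$$a=\langle s\rangle,\qquad b=\langle1-s\rangle,\qquad\lambda=\langle\sqrt s\rangle .$$
Then $\lambda$ is the length of the slice and $a+b$ is the area per unit $R$. We call $a$ the flux, since $Ta$ is the vertical force carried across the slice. Equation (6) with $\chi=1$, and the inequalities $s\le\sqrt s\le(1+s)/2$, give
$$a'=u'b,\qquad0\le\lambda-a\le b/2.\tag{7}$$

We also need the usual maximum principle. For an ambient function $w$, let $\mathcal Lw=\mathrm{tr}_\Sigma D^2w+u'\partial_Rw$. Suppose that $\mathcal Lw>0$ on a compact piece of $\Sigma$, and that $w\le w_0$ on its edges. Then $w\le w_0$ on the whole piece. To see this, take $X=\Theta(w)Dw$ in (5), with $\Theta$ non-decreasing and positive exactly for $w>w_0+\epsilon$. The result is $\int T(\Theta_w|\nabla w|^2+\Theta\,\mathcal Lw)\,dA=0$, so $\Theta(w)$ vanishes on the piece. For the functions we use,
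$$\mathcal L\left(\pm\tfrac12|x-y|^2+p(R)\right)=\pm(2-s)+sp''+u'p'.\tag{8}$$

### 2.4 Boundary conditions in the UV

A closed contour $C$ is a finite union of disjoint, oriented, simple closed curves, of finite total length $|C|$. We say that $\Sigma$ *ends on* $C$ if its projection is bounded and
$$M_\chi(R)\to\int_C\chi\,dl\qquad\text{as }R\to R_\infty\tag{9}$$
for every smooth $\chi$. This holds whenever the slices converge to $C$ in $C^1$ and the sheet becomes vertical. It is therefore a weak form of the Dirichlet condition used in [5,6].

For open contours we use a local version. Let $C$ be an embedded curve of locally finite length, closed and without endpoints in an open set $U\subset\mathbb R^n$. Cusps are allowed. We require (9) for $\chi$ supported in $U$. We also require that $\Sigma$ accumulate only on $C$: each compact subset of $U\setminus C$ misses all slices with $R$ sufficiently close to $R_\infty$.

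## 3 General results on the behaviour of $L$ for large $R_0$

A static string which turns at $R_0=R(u)$, where the tension is $T_0=e^u$, has separation [5,6]
$$L(u)=2\int_{R_0}^{R_\infty}\frac{T_0\,dR}{\sqrt{T^2-T_0^2}}=\int_0^\infty\kappa(v)\,\ell(u+v)\,dv,\qquad\kappa(v)=\frac2{\sqrt{e^{2v}-1}},\tag{10}$$
with $\int_0^\infty\kappa\,dv=\pi$. The force between the quarks is $dE/dL=T_0$.

If $\ell\to L_\infty/\pi$, then $L\to L_\infty$, as found in [6]. The converse is also asserted there, but it fails in general. For $\ell=1+\frac12\sin u^2$ we have
$$L-\pi=\tfrac12\,\mathrm{Im}\left[e^{iu^2}\int_0^\infty\kappa(v)e^{iv^2}e^{2iuv}\,dv\right],$$
which tends to zero by the Riemann-Lebesgue lemma, although $\ell$ has no limit.

To find what does follow, we apply an Abel inversion to (10), as is done in bulk reconstruction [22]. Using
$$\int_{T_1}^T\frac{dT_0}{T_0\sqrt{(T_0^2-T_1^2)(T^2-T_0^2)}}=\frac\pi{2TT_1}$$
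and exchanging the order of integration, we obtain
$$Y(u)\equiv\int_0^\infty e^{-v}\ell(u+v)\,dv=\frac1\pi\int_1^\infty\frac{L(u+\log t)\,dt}{t^2\sqrt{t^2-1}}.$$
The weight multiplying $L$ in the last integral has total mass one, so $L\to L_\infty$ implies $Y\to L_\infty/\pi$. Since $dY/du=Y-\ell$, we have $\delta(u)=\int_u^{u+1}Y-Y(u+1)+Y(u)$, which has the same limit.

In the other direction, averaging (10) over one e-fold of the force gives
$$\bar L(u)\equiv\int_u^{u+1}L=\int_0^\infty\kappa(v)\,\delta(u+v)\,dv.\tag{11}$$
We conclude that
$$L\to L_\infty\quad\Longrightarrow\quad\delta\to L_\infty/\pi\quad\Longrightarrow\quad\bar L\to L_\infty,$$
and that the three statements are equivalent if $L$ is eventually monotonic. The quantity which controls the limiting separation is therefore $\delta$.

Equation (11) also expresses $\mathcal D$ in terms of the potential. Let $\kappa_j=\int_j^{j+1}\kappa\,dv$. The function $\kappa$ is decreasing, and $\int_0^2\delta(k+v)\,dv\ge\delta_{k+1}$. Hence
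$$\kappa(2)\,\delta_{k+1}\le\bar L(k)\le\sum_{j\ge0}\kappa_j\,(\delta_{k+j}+\delta_{k+j+1}).$$
As $\sum\kappa_j=\pi$, the upper bound gives $\sum\bar L(k)^2\le4\pi^2\mathcal D$. Together with the lower bound, this shows that
$$\mathcal D<\infty\iff\sum_k\bar L(k)^2<\infty.\tag{12}$$
In particular $\mathcal D=\infty$ whenever $L$ stays bounded away from zero in the UV, which proves (C).

If $L$ decreases monotonically to zero, (12) is the condition $\int^\infty L^2\,du<\infty$. Integrating over $L$ instead, it becomes
$$\int_0L\,\log\frac{dE}{dL}\;dL<\infty .$$
The borderline is a force growing like $\exp(\mathrm{const}/L^2)$ at short distances.

## 4 General results for contours of arbitrary shape

### 4.1 The divergent case

Let $\mathcal D=\infty$. Suppose that $\chi\ge0$, and that $\langle\mathrm{tr}_\Sigma D^2\chi\rangle\ge c_0>0$ for all large $R$. Since $\int^\infty T\,dR$ diverges, the second equation of (6) makes $TJ_\chi$ non-negative at some large $R_2$. From then on, $TJ_\chi\ge c_0\int_{R_2}^RT$. The first equation gives $M_\chi'\ge J_\chi$, and so
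$$M_\chi(R)\ge c_0\,\psi(R_2,R)\to\infty.\tag{13}$$

Consider a non-empty worldsheet contained in $|x|\le r$. By (7) its flux is non-decreasing. The flux cannot vanish identically, since then $b$ and the area would vanish too. Hence $a\ge c_0>0$ for large $R$.

For $\chi=|x|^2/2$ we have $\langle\mathrm{tr}_\Sigma D^2\chi\rangle=\langle2-s\rangle\ge a$, so (13) applies. But $M_\chi\le r^2a/2$. The flux, and with it the length of the slices, must therefore diverge. This contradicts (9) for any closed contour.

Now let $\Sigma$ end on an open contour. Suppose that some subarc $\gamma$, with endpoints $p$ and $q$, is not contained in the segment $[p,q]$. Then some linear function is larger at a point of $\gamma$ than at both endpoints. Adding a constant and $\epsilon|x|^2/2$, with $\epsilon>0$ small, gives a function $F$ with
$$D^2F=\epsilon\,\mathbb 1,\qquad\max_\gamma F>0,\qquad F(p),\,F(q)<0.$$
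Choose an open set $\Omega$, with compact closure in $U$, such that $\bar\Omega\cap C=\gamma$ and $\partial\Omega\cap C=\{p,q\}$. Take a smooth convex function $\Theta$ which vanishes for negative arguments and has positive derivative $\Theta_1$ for positive ones. Define $\chi=\Theta(F)$ and $\chi_1=\Theta_1(F)$ in $\Omega$, and set both to zero outside.

These functions fail to be smooth only on $\partial\Omega\cap\{F\ge0\}$. This set is compact and disjoint from $C$, so $\Sigma$ avoids a neighbourhood of it for large $R$. We may therefore cut the functions off near it, without changing them near $C$ or near the slices at large $R$. On those slices,
$$\mathrm{tr}_\Sigma D^2\chi\ge\epsilon\chi_1(2-s)\ge\epsilon\chi_1s .$$
By (9), the density of the right-hand side tends to $\epsilon\int_\gamma\chi_1\,dl>0$. Hence (13) applies and $M_\chi\to\infty$, again contradicting (9).

Every subarc of $C$ is thus a straight segment. This proves (B). The behaviour of $\Sigma$ in the IR played no part in the argument.

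### 4.2 The convergent case at finite cutoff

Let $\mathcal D<\infty$, and let $C$ be a closed contour contained in $|x|\le r$. As an auxiliary device, replace $T$ below $R_*$ by a smooth, positive, non-decreasing continuation which is constant for $R\le R_*-1$.

We work with integral currents, which are oriented surfaces of arbitrary topology counted with multiplicity. Note that $S$ is the area in the Riemannian metric $T(dx^2+dR^2)$. We use the following standard facts [21, §§26–28, 33–34].

1. A sequence with locally bounded area and boundary length has a weakly convergent subsequence. Weighted area is lower semicontinuous under this convergence.
2. A minimiser satisfies (5) away from its boundary, and a limit of minimisers with locally bounded area is a minimiser.
3. Almost every slice is a closed one-dimensional integral current.

Let $\Sigma_\Lambda$ minimise $S$ among compactly supported surfaces with boundary $C$ at the cutoff $R=\Lambda>R_*$. Projection onto the compact convex set $\mathrm{conv}(C)\times[R_*-1,\Lambda]$ does not increase $S$. A minimiser therefore exists and can be taken to lie in this set. It is convenient to continue it above $\Lambda$ by the vertical cylinder over $C$, on which $a=\lambda=|C|$ and $b=0$.

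**A comparison surface.** Cut $\Sigma_\Lambda$ at a level $Z$. Translate the lower part downwards by $t>0$, and fill the gap with the vertical cylinder over the slice. The boundary is unchanged, so the action cannot decrease. With $Q(R)=\int_{R-t}^RT$, so that $Q'=T(R)-T(R-t)\ge0$, this says
$$\int_{R<Z}Q'\,(a+b)\,dR\le\lambda(Z)\,Q(Z)\tag{14}$$
for almost every $Z<\Lambda$. The inequality also holds for $Z>\Lambda$. There it follows from translating the whole minimiser, and adding $|C|\,(Q(Z)-Q(\Lambda))$ to both sides.

**The flux is bounded.** Below the cutoff, (7) integrates to
$$T(Z)\,a(Z)=\int_{R<Z}T'\,dA.\tag{15}$$
Divide (14) by $t$, let $t\to0$, and then let $Z$ decrease to $\Lambda$. This gives $\int_{R\le\Lambda}T'\,dA\le T(\Lambda)|C|$. Comparing with (15), $a$ jumps upwards at $\Lambda$, by at least $u'(\Lambda)$ times any area lying in the cutoff plane. On the whole $R$ axis we therefore have
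$$0\le a\le|C|,\qquad da\ge u'b\,dR.\tag{16}$$

**The horizontal area is summable.** Equation (16) gives little information about $b$ where $u'$ is small. We obtain the missing bound by keeping $t$ finite. Integrate the term containing $a$ in (14) by parts, and use $Q\le tT$:
$$\int_{R<Z}Q'b\,dR\le t\int_{R<Z}T\,da+t\,T(Z)\,(\lambda-a)(Z).$$
Now average $Z$ over the layer $k+1$ with the weight $u'dZ$, which has total mass one. By (7) and (16), $u'(\lambda-a)\,dZ\le\frac12da$. Hence
$$\int_{R\le R(k+1)}Q'b\,dR\le\tfrac32\,t\,e^k\eta_k,\qquad\eta_k\equiv e^{-k}\int_{R\le R(k+2)}T\,da.\tag{17}$$
Summing the geometric series under the integral gives
$$\sum_{k\ge1}\eta_k\le\frac{e^2}{1-e^{-1}}\int da\le12\,|C|.\tag{18}$$

For $k\ge1$, choose $t=t_k\equiv\delta_{k-1}+\delta_k$. In the $k$th layer we then have $R-t\le R(k-1)$, and so $Q'\ge e^k-e^{k-1}$. It follows from (17) that
$$B_k\equiv\int_{\text{layer }k}(1-s)\,dA\le3\,t_k\eta_k .$$
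The area of $\Sigma_\Lambda$ in the layer is at most $|C|\delta_k+B_k\le37\,|C|\,t_k$. The Cauchy-Schwarz inequality therefore gives
$$\int_{\text{layer }k}\sqrt{1-s}\;dA\le\sqrt{111\,|C|}\;t_k\sqrt{\eta_k}.$$
Finally we sum over $k\ge m\ge1$, using Cauchy-Schwarz once more together with (18):
$$\int_{R\ge R(m)}\sqrt{1-s}\;dA\le73\,|C|\,\epsilon_m,\qquad\epsilon_m^2\equiv\sum_{k\ge m-1}\delta_k^2.\tag{19}$$
This bound does not depend on the cutoff, and it tends to zero as $m\to\infty$ because $\mathcal D$ is finite.

### 4.3 Removing the cutoff

By (7) and (16), the average of $\lambda$ over a layer, with weight $u'dZ$, is at most $\frac32|C|$. Choose a slice in the $k$th layer which obeys this bound. The horizontal cone over it has area at most $r\lambda/2\le r|C|$. Minimality then bounds the action below $R(k)$ by $e^{k+1}r|C|$, for every $\Lambda>R(k+1)$.

Along some sequence $\Lambda\to R_\infty$, the surfaces therefore converge to a minimiser $\Sigma$. It has bounded projection, lies in $R\ge R_*-1$, and has no boundary in $R<R_\infty$. By (15) and lower semicontinuity, its flux is at most $|C|$. Thus $\Sigma$ satisfies (14) and (16), and hence (19). It remains to show that $\Sigma$ ends on $C$.

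Let $\omega$ be a smooth one-form on $\mathbb R^n$, and let $\Gamma_Z$ be the slice of $\Sigma_\Lambda$ at $Z>R(m)$. Apply Stokes' theorem to the part of $\Sigma_\Lambda$ above $Z$. By (19),
$$\left|\oint_{\Gamma_Z}\omega-\oint_C\omega\right|\le73\,|C|\,\epsilon_m\sup_{|x|\le r}|d\omega|.\tag{20}$$
The average of $\oint_{\Gamma_Z}\omega$ against a smooth function $\zeta(Z)$ is the integral of $\zeta\,dR\wedge\omega$ over the surface, which is continuous under weak limits. Therefore (20) holds for almost every slice of $\Sigma$ as well. These slices converge to $C$ as oriented curves, in the weak sense.

Next, (6) and (7) bound the variation of $M_\chi$ on $\Sigma$:
$$|M_\chi'|\le\sup|D\chi|\,\langle\sqrt{1-s}\rangle+\sup|\chi|\,a'.$$
The right-hand side is integrable up to $R_\infty$, by (19) and (16). So $M_\chi$ has a limit.

To identify it, note that $\int u'(\lambda-a)\,dR$ is finite while $\int u'dR$ is not. There are therefore levels $Z_j\to R_\infty$ at which (20) holds and $\lambda-a\to0$. At these levels $M_\chi$ differs from $\int_{\Gamma_{Z_j}}\chi\,dl$ by at most $\sup|\chi|\,(\lambda-a)$. Lower semicontinuity of length now gives
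$$\lim M_\chi\ge\int_C\chi\,dl\qquad\text{for every }\chi\ge0.$$
Applying this to $\sup\chi-\chi$, and using $a\le|C|$, gives the reverse inequality. Hence (9) holds.

The part of $\Sigma$ in $R>R_*$ is the required worldsheet for the original tension. By the regularity theory for two-dimensional minimisers [23], it is smooth away from isolated points.

### 4.4 Small loops and uniform convergence

Choose $\ell_0>0$ such that $\ell_0u'<1$ for all $R\le R(1)$, and let
$$w=\tfrac12|x|^2+\ell_0\,(R(1)-R).$$
By (8), $\mathcal Lw>0$ on the part of $\Sigma$ below $R(1)$, while $w\le r^2/2$ on its edge. The maximum principle gives $R\ge R(1)-r^2/2\ell_0$ everywhere on $\Sigma$.

If $r^2<2\ell_0\delta_0$, the surface never reaches $R_*$. It is then a complete solution in the original background, whatever the IR geometry. This finishes the proof of (A).

In most backgrounds the convergence to $C$ is also uniform. Put
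$$\sigma(R)=\frac1T\int_{R_*}^RT,\qquad\Psi(R)=\int_R^{R_\infty}\sigma ,$$
so that $\Psi\to0$ by (3). Suppose that there is a constant $K\ge1$ with
$$T/T'\le K\sigma\qquad\text{for }R\ge R_2.\tag{21}$$
For $y\in\mathbb R^n$, take $w=-\frac12|x-y|^2-3K\Psi$. Since $\sigma'=1-u'\sigma$, equation (8) gives
$$\mathcal Lw=-(2-s)+3K\left[s+(1-s)u'\sigma\right]\ge1 .$$
On the edges of $\Sigma_\Lambda\cap\{R\ge R_2\}$ we have $2w\le-\min\{\mathrm{dist}(y,C)^2,\,6K\Psi(R_2)\}$, so the same bound holds throughout. Evaluate it at a point $(y,R)$ of the surface with $R>R_2$. As $\Psi(R)<\Psi(R_2)$, we find
$$\mathrm{dist}(y,C)^2\le6K\,\Psi(R).\tag{22}$$
This is independent of $\Lambda$, and so it holds on $\Sigma$.

## 5 Application to specific cases

### 5.1 The Klebanov-Strassler model

In the background of [24], $f$ is increasing, and at large $\rho$ we have $f\sim\rho^{-1/2}e^{2\rho/3}$ and $g\sim e^{\rho/3}$. The ratio $g/f$ is integrable, so $\sum\delta_k$ is finite, and hence so is $\mathcal D$. Both $T/T'$ and $\sigma$ scale as $\sqrt\rho\,e^{-\rho/3}$, so (21) holds. Every closed contour of finite length therefore has a worldsheet, which approaches it uniformly.

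### 5.2 D$p$-branes

For the near-horizon geometries with $1\le p\le6$, we have $f\propto\rho^{(7-p)/2}$ and constant $g$. This gives
$$\delta_k\propto\exp\left(\frac{p-5}{7-p}\,k\right).$$
Closed loops have worldsheets exactly when $p\le4$. The case $p=3$ is that of [15].

### 5.3 Backgrounds without a minimum separation

Take $T=\exp(R^\alpha)$ at large $R$, with $\alpha>1$. Then $\ell$ decreases to zero, and (10) gives $L\le\pi\ell\to0$. Static quarks can be brought arbitrarily close together. However, (4) shows that $\mathcal D$ is finite only for $\alpha>2$. For $1<\alpha\le2$ there is no minimum separation, and yet no closed loop has a worldsheet.

This threshold agrees with the rotationally symmetric results of [11]. Our condition also decides the cases lying between them. For example, if $T'/T=R(\log R)^\beta$, closed loops have worldsheets exactly when $\beta>1$.

## 6 The flavoured resolved deformed conifold

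### 6.1 The solutions

The backgrounds of [7] have metric
$$ds^2=h^{-1/2}dx_{1,3}^2+e^{2\Phi}h^{1/2}ds_6^2 .$$
In the 'rotated' field theory limit $h=e^{-2\Phi}-e^{-2\Phi_\infty}$, and in the 'unrotated' case $h=e^{-2\Phi}$. The only input we need is the large-$\rho$ behaviour of $f=h^{-1/2}$ and $g$. We take this from the expansions in [6,7,25], which also show that $f$ is eventually increasing.

### 6.2 The 'rotated' case

For $N_f>0$, and with $c$ the UV integration constant,
$$f=\sqrt{\frac{2c}{3N_f}}\,e^{\Phi_\infty}e^{2\rho/3}\,(1+o(1)),\qquad g=\sqrt{\frac{2c}3}\,e^{\Phi_\infty}e^{2\rho/3}\,(1+o(1)).$$
One e-fold of the tension takes $\Delta\rho\to\frac32$, while $dR/d\rho\to\sqrt{N_f}$. Thus
$$\delta\to\tfrac32\sqrt{N_f},\qquad\mathcal D=\infty .$$
By (B), a fundamental string can end only on straight lines. The effective tensions of the D1 brane and wrapped D3 brane in [6] give $\delta\to\frac32\sqrt{N_f}$ and $\delta\to\frac34\sqrt{N_f}$ respectively, with the same conclusion.

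For $N_f=0$ the solution is the baryonic branch [26]. The leading term of $h$ is then proportional to $\rho\,e^{-8\rho/3}$, so $f\sim\rho^{-1/2}e^{4\rho/3}$ and $g\sim e^{2\rho/3}$. This is the behaviour of section 5.1 after rescaling $\rho$, and (A) applies. All closed loops have worldsheets at $N_f=0$, and none does for any $N_f>0$.

### 6.3 The 'unrotated' case

In the limit $c\to0$, with $N_f\ne2N_c$, we have $f\sim\rho^{-1/4}e^\rho$ and
$$\frac gf\to\mu\equiv\sqrt{\tfrac12\left(|2N_c-N_f|+N_f\right)} .$$
One e-fold now takes $\Delta\rho\to1$, so $\delta\to\mu$ and $\mathcal D=\infty$. Again only straight lines are possible. This includes the wrapped D5 solution of [27], at $N_f=0$.

### 6.4 Discussion

It was suggested in [6] that resolving the IR singularity of the flavoured solutions might restore confinement, while leaving a minimum separation which would be hard to interpret. Our results show that the difficulty in the UV extends to every contour which is not straight. It is also independent of the IR, since the proof of (B) uses only slices at large $R$. In particular, the 'free' configuration of two hanging strings has no counterpart for a closed loop: a tube descending to the end of the space is excluded along with everything else.

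Minimisers do exist at finite cutoff, since the construction of $\Sigma_\Lambda$ and the bound (16) do not use $\mathcal D<\infty$. However, $J_\chi$ vanishes below such a surface, so the argument leading to (13) gives
$$a(R_1)\le\frac{r^2\,|C|}{2\,\psi(R_1,\Lambda)}.$$
When $\mathcal D=\infty$, the flux reaching any fixed depth vanishes as the cutoff is removed. To recover closed loops one must change the UV, for instance by letting the source distribution decay, as in the backgrounds examined in [9]. Condition (12) says exactly how large a change is needed, and removing the minimum separation is not always enough.

These statements concern classical Euclidean worldsheets at a fixed internal position. Loops whose scalar coupling varies along the contour, as happens for many supersymmetric loops, are not covered. Nor have we considered whether the renormalised action of the surfaces in (A) is finite.

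## References

[1] K. G. Wilson, Phys. Rev. D 10 (1974) 2445.

[2] J. Maldacena, hep-th/9803002.

[3] S.-J. Rey and J.-T. Yee, hep-th/9803001.

[4] J. Sonnenschein, hep-th/0003032.

[5] C. Núñez, M. Piai and A. Rago, arXiv:0909.0748.

[6] S. Bennett, *Wilson loops in warped resolved deformed conifolds*, arXiv:1102.5731.

[7] J. Gaillard, D. Martelli, C. Núñez and I. Papadimitriou, arXiv:1004.4638.

[8] J. L. F. Barbón and C. A. Fuertes, arXiv:0803.1928.

[9] U. Kol, C. Núñez, D. Schofield, J. Sonnenschein and M. Warschawski, arXiv:1403.2721.

[10] S. Chakraborty, arXiv:1809.01915.

[11] A. Martínez and A. L. Martínez-Triviño, *Equilibrium of surfaces in a vertical force field*, arXiv:1910.07795.

[12] T. Ilmanen, *Elliptic regularization and partial regularity for motion by mean curvature*, Mem. Amer. Math. Soc. 108 (1994), no. 520.

[13] L. Shahriyari, Geom. Dedicata 175 (2015) 57.

[14] F. Chini and N. M. Møller, arXiv:1809.01069.

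[15] M. T. Anderson, Invent. Math. 69 (1982) 477.

[16] V. Bangert and U. Lang, Comment. Math. Helv. 71 (1996) 122.

[17] J.-B. Casteras, I. Holopainen and J. B. Ripoll, arXiv:1507.07311.

[18] L. Mari, J. D. Rocha de Oliveira, A. Savas-Halilaj and R. Sodré de Sena, arXiv:2307.05088.

[19] A. Grigor'yan, Bull. Amer. Math. Soc. 36 (1999) 135.

[20] P. March, Ann. Probab. 14 (1986) 793.

[21] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[22] K. Hashimoto, *Building bulk from Wilson loops*, arXiv:2008.10883.

[23] S. X. Chang, J. Amer. Math. Soc. 1 (1988) 699; C. De Lellis, E. Spadaro and L. Spolaor, J. Differential Geom. 116 (2020) 125.

[24] I. R. Klebanov and M. J. Strassler, hep-th/0007191.

[25] C. Hoyos-Badajoz, C. Núñez and I. Papadimitriou, arXiv:0807.3039.

[26] A. Butti, M. Graña, R. Minasian, M. Petrini and A. Zaffaroni, hep-th/0412187.

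[27] J. Maldacena and C. Núñez, hep-th/0008001.
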